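# A short proof of the multilinear operator-valued T(1) theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the T(1) theorem of Di Plinio, Li, Martikainen and Vuorinen for multilinear singular integrals with operator-valued kernels on UMD spaces. It covers every degree of multilinearity, the sparse bound and the full range of exponents. It uses no representation by dyadic shifts, no decoupling inequality and no a priori boundedness.

## 1. Introduction

**Previous results.** The T(1) theorem of David and Journé [DJ] was extended to UMD spaces by Figiel [F], to operator-valued kernels by Hytönen and Weis [HW], and to multilinear operators by Grafakos and Torres [GT]. After work of Di Plinio and Ou [DO], the general multilinear operator-valued theorem was proved by Di Plinio, Li, Martikainen and Vuorinen [DLMV, Theorem 6.4]. Its bilinear case is their Theorem 1.3.

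To my knowledge, theirs is the only proof in this generality. Shorter arguments exist for scalar kernels. Hytönen [H] simplified Figiel's linear proof. Airta, Martikainen and Vuorinen [AMV], building on [GH], streamlined the multilinear representation theorem by using modified shifts. Adapting that representation to operator kernels would still leave the operator-valued shift and paraproduct theorems, and the sparse bound, to be proved.

**What is new.** We prove [DLMV, Theorem 6.4] in full, without using any result of that paper. Three things shorten the proof.

1. We use the UMD property only to estimate the operator on bounded functions supported in one cube. The rest is a single Calderón–Zygmund argument, valid in all Banach spaces.
2. One telescoping identity, with one coefficient estimate, separates the paraproducts from terms containing at least two differences.
3. We replace all the operator coefficients by one scalar majorant $\sigma$. Two applications of Jensen's inequality then reduce the terms with differences to the hypotheses.

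| Task | In [DLMV] | Here |
|---|---|---|
| Decomposition | Representation theorem, with separated, nearby, error, paraproduct and diagonal parts | Formulas (4.3) and (4.4) |
| Cancellative part | Shifts, decoupling, and several lemmas on multilinear R-bounds | Lemmas 2 and 3 |
| Paraproducts | Stopping cubes, Pythagoras' theorem, Carleson embedding, Stein's inequality | Stein's inequality |
| Sparse bound | For each model operator, tracking complexity, with the proof referred elsewhere | Once, for the operator itself |
| A priori boundedness | Assumed, then removed by an argument whose details are omitted | Not needed |

**Borrowed ideas.** Telescoping goes back to [F, BCR]. Lemma 3 is a version of Figiel's translation estimate. As in [H], we simplify it by averaging over lattices, and we use the "middle half" condition of [GH]. The iteration of Stein's inequality is from [DLMV], following [HH]. Section 5 combines Lerner's recursion [L] with a Calderón–Zygmund decomposition as in [CCDO]. For scalar linear operators, the passage from testing on bounded functions to sparse bounds is in [LO].

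**Results used without proof.** We use Kahane's contraction principle, the Kahane–Khintchine inequality, basic properties of UMD spaces, and Stein's inequality (3.1); see [HNVW]. We also use the Hardy–Littlewood maximal theorem and the lemma on adjacent lattices recalled in Section 5.

## 2. The theorem

Cubes are axis-parallel. We write $\ell(Q)$ for the side length, $cQ$ for the concentric dilate, $\langle f\rangle_Q$ for the average, and $M$ for the Hardy–Littlewood maximal operator. The norm of any Banach space is written $|\cdot|$. The $\varepsilon_k$ are independent random signs, and
$$\|(e_k)\|_{\rm Rad}=\Big(\mathbb E\Big|\sum_k\varepsilon_ke_k\Big|^2\Big)^{1/2}.$$

A *lattice* is a family $\mathcal D=\bigcup_{k\in\mathbb Z}\mathcal D_k$, where $\mathcal D_k$ is a translate of the standard partition of $\mathbb R^d$ into cubes of side $2^{-k}$, and $\mathcal D_{k+1}$ refines $\mathcal D_k$. The parent of $P$ is $\widehat P$. The $L^2$-normalized cancellative Haar functions of $Q$ are $h_Q^\theta$, $1\le\theta<2^d$. A collection of cubes is *$\eta$-sparse* if its cubes $Q$ have pairwise disjoint subsets of measure greater than $\eta|Q|$.

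**Singular integrals.** Let $n\ge2$ and $N=n+1$, and let $X_1,\dots,X_N$ be UMD spaces. Let $T:\prod_{j\le n}L_c^\infty(X_j)\to L^1_{\rm loc}(X_N^*)$ be $n$-linear, and put
$$\Lambda(f)=\Lambda(f_1,\dots,f_N)=\int\langle T(f_1,\dots,f_n),f_N\rangle .$$
As in [DLMV], the adjoints $T^{m*}$, which exchange the roles of $f_m$ and $f_N$, are also required to map into $L^1_{\rm loc}$. Dominated convergence then gives:

**(C)** $\Lambda$ is continuous in each variable separately under bounded a.e. convergence of functions supported in a fixed compact set.

Put $\rho(x)=\sum_j|x_j-x_N|$, which is comparable to the diameter of $\{x_1,\dots,x_N\}$. We assume that there is a kernel $K$ on $\{\rho>0\}$, with values in the bounded $N$-linear forms on $\prod X_j$, such that
$$\Lambda(f)=\int K(x)[f_1(x_1),\dots,f_N(x_N)]\,dx$$
whenever two of the $f_j$ have disjoint supports.

Fix $\alpha\in(0,1]$. Let $\mathcal C_K$ consist of all the forms
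$$\rho(x)^{nd}K(x)\qquad\text{and}\qquad\frac{\rho(x)^{nd+\alpha}}{|x-x'|^\alpha}\big(K(x)-K(x')\big),$$
where $x'$ differs from $x$ in one of the $N$ variables and $|x-x'|\le\frac12\max_j|x_j-x_N|$. Let $\mathcal C_W$ consist of the forms $e\mapsto|Q|^{-1}\Lambda(e_11_Q,\dots,e_N1_Q)$, for all cubes $Q$.

**R-bounds.** Fix an $N$-linear form $\varpi$ on $\prod X_j$ of norm at most $1$. Given distinct indices $a,b,v$, let $J$ be the set of the other $N-3$ indices. For $\mathcal V\subset\prod_{j\in J}X_j$, put
$$\|\mathcal V\|_{abv}=\sup\Big|\sum_k\varpi(y_{1,k},\dots,y_{N,k})\Big|.$$
The supremum is over finite sequences such that $(y_{j,k})_{j\in J}\in\mathcal V$, the sequences $(y_{a,k})$ and $(y_{b,k})$ have Rad-norm at most $1$, and $y_{v,k}$ is a fixed vector of norm at most $1$. If $n=2$, we set $\|\mathcal V\|_{abv}=1$, and $\varpi$ plays no role.

A family of forms has *$\mathcal R_\varpi$-bound at most $A$* if
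$$\Big|\sum_kB_k[e_{1,k},\dots,e_{N,k}]\Big|\le A\,\|(e_{a,k})\|_{\rm Rad}\|(e_{b,k})\|_{\rm Rad}\,|e_v|\,\big\|\{(e_{j,k})_{j\in J}\}_k\big\|_{abv}\tag{2.1}$$
for all distinct $a,b,v$, all $B_k$ in the family, and all finite sequences in which $e_{v,k}=e_v$ does not depend on $k$.

**Hypotheses.**

**(H1)** *Kernel bounds and weak boundedness.* Both $\mathcal C_K$ and $\mathcal C_W$ have $\mathcal R_\varpi$-bound at most $A$.

**(H2)** *BMO conditions.* The Haar coefficients $\tau_Q^\theta=\langle T1,h_Q^\theta\rangle$ are given by
$$\tau_Q^\theta[e]=\lim_{I\uparrow\mathbb R^d}\Lambda(e_11_I,\dots,e_n1_I,e_Nh_Q^\theta).$$
The limit is over cubes $I$. It exists by the smoothness of $K$ and agrees with the usual definition. Regard $\tau_Q^\theta$ as an $n$-linear operator into $X_N^*$.

We assume that there are UMD subspaces $\mathcal T_i\subset\mathcal L(X_1\times\dots\times X_i,X_N^*)$, $1\le i\le n$, containing all the operators $\tau_Q^\theta[\,\cdot,\dots,\cdot\,,e_{i+1},\dots,e_n]$. We also assume that, for some $r\in(0,\infty)$,
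$$\frac1{|R|}\int_R\mathbb E\Big|\sum_{Q\in\mathcal F}\varepsilon_Q\frac{1_Q}{|Q|^{1/2}}\tau_Q^\theta\Big|^r\le A^r\tag{2.2}$$
for every $\theta$, every cube $R$ of any lattice, and every finite family $\mathcal F$ of dyadic subcubes of $R$. The same is assumed of each $T^{m*}$, with its own subspaces and exponent.

**(H3)** *The RMF condition, needed only if $n\ge3$.* There are a lattice $\mathcal D$ and exponents $t_j\in(1,\infty)$ such that for all $a\ne b$ there is $v=v(a,b)\notin\{a,b\}$ with
$$\Big\|\,x\mapsto\big\|\{(\langle f_j\rangle_P)_{j\in J}:x\in P\in\mathcal D\}\big\|_{abv}\Big\|_{t}\lesssim\prod_{j\in J}\|f_j\|_{t_j},\qquad\frac1t=\sum_{j\in J}\frac1{t_j}.$$

These are the hypotheses of [DLMV], except that their RMF condition also asks for bounds for the subsets of $J$, which we do not need. Their Theorem 6.4 inherits the RMF condition from their Theorem 6.3, as their introduction makes explicit. Section 7 shows that it cannot simply be omitted.

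Implicit constants may depend on $d,n,\alpha$, the exponents, and the UMD and RMF constants above. For any tuple of functions, put
$$\mathcal M(f)(x)=\sup_{Q\ni x}\prod_j\langle|f_j|\rangle_Q .$$

**Theorem 1.** *Assume (H1)–(H3). For all $f_j\in L_c^\infty(X_j)$,*
$$|\Lambda(f)|\lesssim A\int\mathcal M(f_1,\dots,f_N).\tag{2.3}$$
*Consequently:*

*(a) There are $3^d$ fixed lattices with the following property. For every $\eta\in(0,1)$ and every $f$, one of them contains an $\eta$-sparse collection $\mathcal S$, independent of $T$, such that*
$$|\Lambda(f)|\lesssim_\eta A\sum_{Q\in\mathcal S}|Q|\prod_{j=1}^N\langle|f_j|\rangle_Q .$$

*(b) If $1<p_1,\dots,p_n\le\infty$ and $1/p=\sum_j1/p_j>0$, then*
$$\|T(f_1,\dots,f_n)\|_p\lesssim A\prod_{j=1}^n\|f_j\|_{p_j}.$$

## 3. Two martingale lemmas

Fix a lattice and an integer $L\ge1$. No constant will depend on either. Let $E_k$ be the averaging operator of $\mathcal D_k$, and let $D_k=E_k-E_{k-1}$. Sequences of functions are indexed by $1\le k\le L$. Such a sequence is *adapted* if $E_kg_k=g_k$. Put
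$$|||g_k|||_q=\Big(\mathbb E\Big\|\sum_k\varepsilon_kg_k\Big\|_q^q\Big)^{1/q}.$$
In a UMD space, for $1<q<\infty$, we have
$$|||d_k|||_q\lesssim\|f\|_q,\qquad|||E_kg_k|||_q\lesssim|||g_k|||_q.\tag{3.1}$$
Here $(d_k)$ is any subsequence of the martingale differences of $f$ in any filtration, and $(g_k)$ is arbitrary. The first bound follows from the definition of UMD. The second is Bourgain's form of Stein's inequality [HNVW, Theorem 4.2.23].

The exponents in (H2) and (H3) can be changed by a standard good-$\lambda$ argument, given in Section 6. It shows that we may take $r=2$ in (2.2). It also gives an exponent $q\in[6,\infty)$, fixed from now on, such that for $v=v(a,b)$,
$$\Big\|\,\big\|\{(E_kf_j)_{j\in J}\}_k\big\|_{abv}\Big\|_{L^2(R)}\lesssim\prod_{j\in J}\|f_j\|_q\qquad(R\in\mathcal D_0).\tag{3.2}$$
If $n=2$, then $v$ is the third index, (3.2) is trivial, and we take $q=6$.

**The majorant.** Define
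$$\sigma(e_1,\dots,e_N)=\sup\big\{|B[e_1,\dots,e_N]|:B\in\mathcal C_K\cup\mathcal C_W\big\}.$$
This is a seminorm in each variable. In (2.1), multiply the $e_{a,k}$ by unimodular scalars to make every term nonnegative. Apply the contraction principle and take the supremum over each $B_k$. This gives, whenever $e_{v,k}=e_v$,
$$\sum_k\sigma(e_{1,k},\dots,e_{N,k})\lesssim A\,\|(e_{a,k})\|_{\rm Rad}\|(e_{b,k})\|_{\rm Rad}\,|e_v|\,\big\|\{(e_{j,k})_{j\in J}\}_k\big\|_{abv}.\tag{3.3}$$
Every bilinear form $\beta$ satisfies $\sum_k\beta(y_k,z_k)=\mathbb E\,\beta(\sum\varepsilon_ky_k,\sum\varepsilon_kz_k)$. Hence a single tuple has $\|\{(e_j)_{j\in J}\}\|_{abv}\le\prod_{J}|e_j|$, and
$$\sigma(e)\lesssim A\prod_j|e_j|.\tag{3.4}$$

**Lemma 2.** *Let $S\subset\{1,\dots,N\}$ have at least two elements. For $j\in S$, let $(g_{j,k})_k$ be adapted. For $j\notin S$, let $g_{j,k}=E_kf_j$. Then for $R\in\mathcal D_0$,*
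$$\int_R\sum_k\sigma(g_{1,k},\dots,g_{N,k})\lesssim A\prod_{j\in S}|||g_{j,k}|||_q\prod_{j\notin S}\|f_j\|_q .$$

*Proof.* First let $S=\{a,b\}$, and put $v=v(a,b)$. All entries of the $k$th term are constant on the cubes of $\mathcal D_k$. By Jensen's inequality, replacing $E_kf_v$ by $f_v$ can only increase its integral. Now apply (3.3) at each point. Hölder's inequality and (3.2) finish this case, since $|R|=1$ and $\frac3q+\frac12\le1$.

If $|S|>2$, pick $j\in S$ and put $f^\varepsilon=\sum_l\varepsilon_lg_{j,l}$. Adaptedness gives $g_{j,k}=\mathbb E[\varepsilon_kE_kf^\varepsilon]$. By Jensen's inequality again,
$$\sigma(\dots,g_{j,k},\dots)\le\mathbb E\,\sigma(\dots,E_kf^\varepsilon,\dots).$$
By induction the lemma holds for $S\setminus\{j\}$. Apply it with $f_j=f^\varepsilon$, and use $\mathbb E\|f^\varepsilon\|_q\le|||g_{j,k}|||_q$. ∎

For $w\in\mathbb Z^d$ and an integer $s\ge3$, define the adapted sequences
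$$\delta_k^wf(x)=E_kf(x+2^{-k}w)-E_kf(x),\qquad\chi_k^s=\sum_{R\in\mathcal D_{k-s}}1_{\frac12R}.$$

**Lemma 3.** *If $f$ takes values in a UMD space and $|w|\le2^{s-2}$, then $|||\chi_k^s\,\delta_k^wf|||_q\lesssim s\|f\|_q$.*

*Proof.* Assume $w\ne0$. For $P\in\mathcal D_k$ write $P'=P+2^{-k}w$. If $\chi^s_k=1$ on $P$, then $P$ and $P'$ lie in the same cube of $\mathcal D_{k-s}$.

Colour the cubes with two colours, alternating along each orbit of $P\mapsto P'$. Split the cubes $P\in\mathcal D_k$ on which $\chi_k^s=1$ into $2s$ classes, according to their colour and to $k\bmod s$.

Fix a class. Its pairs $\{P,P'\}$ are disjoint. For $k$ in its residue class, let $\mathcal G_k$ be the partition obtained from $\mathcal D_k$ by merging each of these pairs. Then
$$\dots,\ \mathcal D_{k-s},\ \mathcal G_k,\ \mathcal D_k,\ \mathcal G_{k+s},\ \dots$$
is a filtration. On each cube $P\in\mathcal D_k$ of the class, the martingale difference $E_kf-E(f\mid\mathcal G_k)$ equals
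$$\tfrac12\big(\langle f\rangle_P-\langle f\rangle_{P'}\big)=-\tfrac12\delta_k^wf.$$
By the contraction principle and (3.1), the class contributes $\lesssim\|f\|_q$. ∎

## 4. Testing on bounded functions

**Proposition 4.** *If all the $f_j$ vanish outside a cube $Q$, then $|\Lambda(f)|\lesssim A|Q|\prod_j\|f_j\|_\infty$.*

*Proof.* The hypotheses are invariant under dilation by powers of $2$. So assume $\frac12<\ell(Q)\le1$ and $\|f_j\|_\infty\le1$. The standard dyadic averages of $f_j$ converge to $f_j$ boundedly and a.e. By (C), applied to one variable at a time, it suffices to prove $|\Lambda(f)|\lesssim A$ when $|f_j|\le1_{3Q}$ and all the $f_j$ are constant on the standard dyadic cubes of some side $2^{-L}$.

Let $\mathcal D$ be any lattice in which $\mathcal D_L$ is the standard partition. Let $U$ be the union of the $O(1)$ cubes of $\mathcal D_0$ that meet $3Q$. For $0\le k\le L$, all the $E_kf_j$ vanish outside $U$.

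**Step 1: the expansion.** Telescoping gives the finite sum
$$\Lambda(f)=\Lambda(E_0f_1,\dots,E_0f_N)+\sum_{m=1}^N\sum_{k=1}^L\Lambda_k^m(f),\tag{4.1}$$
where
$$\Lambda_k^m(f)=\Lambda(E_{k-1}f_1,\dots,E_{k-1}f_{m-1},D_kf_m,E_kf_{m+1},\dots,E_kf_N).$$

For $P_1,\dots,P_N\in\mathcal D_k$ we have
$$|\Lambda(e_11_{P_1},\dots,e_N1_{P_N})|\lesssim2^{-kd}\sigma(e).\tag{4.2}$$
If the cubes coincide, this follows from the definition of $\mathcal C_W$. If $P_i\ne P_j$, it follows from the size bound for $K$, because
$$\int_{P_1\times\dots\times P_N}\rho^{-nd}\lesssim\int_{P_i}\int_{P_j}\frac{dx_j\,dx_i}{|x_i-x_j|^d}\lesssim2^{-kd}.$$
When $P_i$ and $P_j$ touch, the kernel formula is justified by shrinking $P_i$ slightly and using (C). By (4.2) and (3.4), the first term of (4.1) is $O(A)$.

Fix $m$. Let $u=(u_1,\dots,u_N)$ range over $(\mathbb Z^d)^N$ with $u_m=0$, which is a copy of $\mathbb Z^{nd}$. For $x\in P\in\mathcal D_k$, define the form
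$$B_{k,u}(x)[e]=|P|^{-1}\Lambda_k^m\big(e_11_{P+2^{-k}u_1},\dots,e_N1_{P+2^{-k}u_N}\big).$$
The value $\Lambda_k^m(f)$ does not change if we replace $f_m$ by $D_kf_m$ and every other $f_j$ by $E_kf_j$. Expanding these step functions over $\mathcal D_k$ gives
$$\Lambda_k^m(f)=\sum_u\int B_{k,u}\big[E_kf_1+\delta_k^{u_1}f_1,\ \dots,\ D_kf_m,\ \dots,\ E_kf_N+\delta_k^{u_N}f_N\big].\tag{4.3}$$
The coefficients satisfy
$$|B_{k,u}(x)[e]|\lesssim(1+|u|)^{-nd-\alpha}\sigma(e).\tag{4.4}$$

To see this, write $B_{k,u}(x)[e]=|P|^{-1}\Lambda(e_1\phi_1,\dots,e_N\phi_N)$. Each $\phi_j$ is bounded by $1$, constant on the cubes of $\mathcal D_k$, and vanishes outside the parent of $P+2^{-k}u_j$. Also $\int\phi_m=0$. For bounded $|u|$, (4.4) follows from (4.2). For large $|u|$, we have $\rho\approx2^{-k}|u|$ on the product of the supports. Subtract from $K$ its value with $x_m$ at the centre of $\widehat P$. The smoothness bound then gives
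$$|B_{k,u}(x)[e]|\lesssim|P|^{-1}|P|^N\,2^{-k\alpha}(2^{-k}|u|)^{-nd-\alpha}\sigma(e)=|u|^{-nd-\alpha}\sigma(e).$$

Now multiply out the $n$ sums in the bracket of (4.3). By (4.4), all the resulting series converge absolutely.

**Step 2: the term with no $\delta$.** After summing in $k$, this term is
$$\Pi=\sum_k\int B_k[E_kf_1,\dots,D_kf_m,\dots,E_kf_N],\qquad B_k=\sum_uB_{k,u}.$$
Let $x\in P\in\mathcal D_k$, and let $I$ be a large cube made of cubes of $\mathcal D_{k-1}$. The sum of $B_{k,u}(x)[e]$ over those $u$ for which every $P+2^{-k}u_j$ lies in $I$ equals
$$|P|^{-1}\Lambda(e_11_I,\dots,e_mD_k1_P,\dots,e_N1_I).$$
This has the same form for every $m$, so we write the estimate for $m=N$. For the other $m$, use $T^{m*}$ in place of $T$.

Since $|P|^{-1}D_k1_P=\sum_\theta h^\theta_{\widehat P}(x)\,h^\theta_{\widehat P}$, letting $I\uparrow\mathbb R^d$ gives
$$B_k=\sum_\theta\sum_{R\in\mathcal D_{k-1}}h_R^\theta\,\tau_R^\theta .$$
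At each point only one cube of each generation contributes, and $h_R^\theta=\pm|R|^{-1/2}$ on $R$. So (2.2) with $r=2$ gives $|||1_UB_k|||_2\lesssim A$.

Put $\mathcal T_0=X_N^*$. For $0\le i\le n$, consider the adapted $\mathcal T_i$-valued sequence
$$G_{i,k}=1_UB_k[\,\cdot,\dots,\cdot\,,E_kf_{i+1},\dots,E_kf_n].$$
For $i\ge1$, let $G_{i,k}[f_i]$ be obtained by inserting $f_i(x)$ in the last free slot. It takes values in $\mathcal T_{i-1}$, and $G_{i-1,k}=E_k(G_{i,k}[f_i])$. Stein's inequality and $|f_i|\le1$ give
$$|||G_{i-1,k}|||_2\lesssim|||G_{i,k}[f_i]|||_2\le|||G_{i,k}|||_2 .$$
Thus $|||G_{0,k}|||_2\lesssim A$, and
$$|\Pi|=\Big|\mathbb E\int\Big\langle\sum_k\varepsilon_kG_{0,k},\sum_k\varepsilon_kD_kf_N\Big\rangle\Big|\le|||G_{0,k}|||_2\,|||D_kf_N|||_2\lesssim A.$$

**Step 3: the other terms.** Each remaining term corresponds to a set $S\ni m$ with $|S|\ge2$. Its entries are
$$g_{m,k}=D_kf_m,\qquad g_{j,k}=\delta_k^{u_j}f_j\quad(j\in S\setminus\{m\}),\qquad g_{j,k}=E_kf_j\quad(j\notin S).$$
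Writing $g_k=(g_{1,k},\dots,g_{N,k})$, we have shown that
$$|\Lambda(f)|\lesssim A+\sum_{m,S,u}(1+|u|)^{-nd-\alpha}\sum_k\int_{\mathbb R^d}\sigma(g_k).\tag{4.5}$$

We average this inequality over lattices. Starting from $\mathcal D_L$, obtain $\mathcal D_{k-1}$ from $\mathcal D_k$ by choosing one of the $2^d$ possible groupings, uniformly and independently. Write $\mathbb E_{\mathcal D}$ for the expectation.

Fix $m,S,u$, and let $s\ge3$ be the least integer with $2^{s-2}\ge|u|$. Fix $x$ and $k$, and condition on $\mathcal D_{k-s+2}$. This determines all finer partitions, and hence $g_k(x)$. The cube of $\mathcal D_{k-s+2}$ containing $x$ is equally likely to occupy any of the $4^d$ positions in its grandparent, and $2^d$ of these lie in the middle half. So $\chi_k^s(x)=1$ with conditional probability $2^{-d}$. Therefore
$$\mathbb E_{\mathcal D}\sum_k\int\sigma(g_k)=2^d\,\mathbb E_{\mathcal D}\sum_k\int\chi_k^s\,\sigma(g_k).$$

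The integrands vanish outside $U$, since $D_kf_m$ does. Move the indicator $\chi_k^s$ into each slot $j\in S\setminus\{m\}$. Apply Lemma 2 on each unit cube of $U$. Then use Lemma 3 for those slots, and (3.1) for slot $m$. The result is $\lesssim As^n$. Hence (4.5) gives
$$|\Lambda(f)|\lesssim A+A\sum_{u\in\mathbb Z^{nd}}\frac{\log^n(2+|u|)}{(1+|u|)^{nd+\alpha}}\lesssim A.\qquad∎$$

## 5. From testing to Theorem 1

This section uses only (C), Proposition 4, and the size and smoothness bounds for $K$ in norm. By (3.4), these bounds hold with constant $\lesssim A$. For a standard dyadic cube $Q$, put
$$\Lambda_Q(f)=\Lambda(f_11_{3Q},\dots,f_n1_{3Q},f_N1_Q).$$
By Proposition 4,
$$|\Lambda_Q(f)|\lesssim A|Q|\prod_j\|f_j\|_\infty.\tag{5.1}$$

**Lemma 5.** *Given $f$ and $Q$, there are disjoint dyadic cubes $P\subset Q$ with $\sum|P|\le\frac12|Q|$ and*
$$\Big|\Lambda_Q(f)-\sum_P\Lambda_P(f)\Big|\lesssim A|Q|\prod_j\langle|f_j|\rangle_{3Q}.$$

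*Proof.* We may assume that all the $f_j$ vanish outside $3Q$, that $f_N$ vanishes outside $Q$, and that $\langle|f_j|\rangle_{3Q}=1$. Let $F=\sum_j|f_j|$ and $\Omega=\{MF>\lambda\}$, with $\lambda=\lambda(d,n)$ so large that $|\Omega|\le\frac12|Q|$.

Let $\mathcal W$ consist of the maximal dyadic cubes $P$ with $5P\subset\Omega$. They partition $\Omega$, and those that meet $Q$ lie in $Q$. The latter are the cubes of the lemma. Since $5\widehat P\not\subset\Omega$, each $P\in\mathcal W$ satisfies
$$\ell(P)\le\operatorname{dist}_\infty(y,\Omega^c)\le7\ell(P)\quad(y\in3P),\qquad\langle F\rangle_{cP}\lesssim1\quad(c\ge1).\tag{5.2}$$

Put $\Gamma=\Lambda-\sum_{P\in\mathcal W}\Lambda_P$. By (5.1), the series converges and $\Gamma$ inherits (C). We must show that $|\Gamma(f)|\lesssim A|Q|$.

Let $g_j=f_j$ outside $\Omega$, and $g_j=\langle f_j\rangle_P$ on each $P\in\mathcal W$. Then $|g_j|\lesssim1_{3Q}$, so $|\Gamma(g)|\lesssim A|Q|$ by Proposition 4 and (5.1). Moreover,
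$$\Gamma(f)-\Gamma(g)=\sum_{j=1}^N\sum_{W\in\mathcal W}\Gamma\big(g_1,\dots,g_{j-1},(f_j-g_j)1_W,f_{j+1},\dots,f_N\big).$$
Fix $j$ and $W$, call the displayed tuple $h$, and put $\ell=\ell(W)$. It suffices to prove $|\Gamma(h)|\lesssim A|W|$. We know that $\int h_j=0$, and that $\langle|h_i|\rangle_{cW}\lesssim1$ for all $i$ and all $c\ge1$.

Let $Z$ be the disjoint union of the sets $(3P)^n\times P$, $P\in\mathcal W$. For points $x$ with $x_j\in W$, (5.2) gives two facts.

1. If $\rho(x)<\ell/7$, then $x\in Z$. Indeed $x_N\in3W$, so $x_N$ lies in some $P\in\mathcal W$ with $\ell(P)\ge\ell/7$. Then every $x_i$ lies in $3P$.
2. If $x\in(3P)^n\times P$, then $3P$ meets $W$, so $\ell/7\le\ell(P)\le7\ell$. Thus only finitely many $P$ occur, and $x\in(\kappa W)^N$, where $\kappa=50\sqrt d$.

Cut the $h_i$ along dyadic cubes of one very small side length. By fact 2, each resulting product of cubes lies in one of the sets $(3P)^n\times P$ or misses $Z$. The products of the first kind cancel in $\Gamma(h)$. By fact 1, each product of the second kind has two factors at positive distance. Hence
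$$\Gamma(h)=\int_{Z^c}K(x)[h_1(x_1),\dots,h_N(x_N)]\,dx.$$

On $(\kappa W)^N\setminus Z$ we use fact 1 and the size bound. This part is
$$\lesssim A\ell^{-nd}\prod_i\int_{\kappa W}|h_i|\lesssim A|W|.$$
By fact 2, the rest of the domain is the product of $W$, in the variable $x_j$, and the complement of $(\kappa W)^n$, in the other variables. Since $\int h_j=0$, we may subtract from $K$ its value with $x_j$ at the centre of $W$. Splitting the complement into dyadic shells and using the smoothness bound, we find that this part is
$$\lesssim A\|h_j\|_1\sum_{l\ge1}2^{-l\alpha}\prod_{i\ne j}\langle|h_i|\rangle_{2^l\kappa W}\lesssim A|W|.\qquad∎$$

**Proof of (2.3).** We have $\Lambda(f)=\sum_Q\Lambda_Q(f)$, where $Q$ runs over the $2^d$ standard dyadic cubes of one sufficiently large size with a vertex at the origin. Iterate Lemma 5 from these cubes. By (5.1), the remainder after $l$ iterations is $O_f(A2^{-l})$, which tends to $0$. Thus
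$$|\Lambda(f)|\lesssim A\sum_Q|Q|\prod_j\langle|f_j|\rangle_{3Q},$$
summed over all cubes of the iteration. Remove from each $Q$ the cubes selected inside it. The remaining sets are disjoint and have measure at least $\frac12|Q|$. On each of them the corresponding product is at most $\mathcal M(f)$. This proves (2.3).

Parts (a) and (b) are standard consequences of (2.3). We include their proofs.

**Proof of (a).** There are $3^d$ lattices such that every cube lies in a cube of one of them with at most six times its side length [HNVW, Section 3.2]. So one of them, $\mathcal D$, satisfies $\int\mathcal M(f)\lesssim\int\mathcal M_{\mathcal D}(f)$, where $\mathcal M_{\mathcal D}$ uses only the cubes of $\mathcal D$.

Write $c_Q=\prod_j\langle|f_j|\rangle_Q$, and choose $\beta$ with $2^d\beta^{-1/N}<1-\eta$. For $k\in\mathbb Z$, let $\mathcal S_k$ consist of the maximal $Q\in\mathcal D$ with $c_Q>\beta^k$. These cubes satisfy $c_Q\le2^{dN}\beta^k<\beta^{k+1}$, so the families $\mathcal S_k$ are disjoint. For $Q\in\mathcal S_k$, Hölder's inequality gives
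$$\sum_{P\in\mathcal S_{k+1},\,P\subset Q}|P|\le\beta^{-\frac{k+1}N}\sum_P\prod_j\Big(\int_P|f_j|\Big)^{1/N}\le\beta^{-\frac{k+1}N}c_Q^{1/N}|Q|<(1-\eta)|Q|.$$
Hence $\mathcal S=\bigcup_k\mathcal S_k$ is $\eta$-sparse, and it does not depend on $T$. Finally,
$$\int\mathcal M_{\mathcal D}(f)\le\sum_k\beta^{k+1}\sum_{Q\in\mathcal S_k}|Q|\le\beta\sum_{Q\in\mathcal S}|Q|c_Q .$$

**Proof of (b).** Write $Tf=T(f_1,\dots,f_n)$ and $H=\mathcal M(f_1,\dots,f_n)$. Since $H\le\prod_jM|f_j|$, it suffices to show $\|Tf\|_p\lesssim A\|H\|_p$. For $p>1$ this follows from (2.3) by duality, because $\mathcal M(f_1,\dots,f_N)\le H\cdot M|f_N|$.

Let $p\le1$. We may assume that no $f_j$ is zero, so that $H>0$ everywhere. On each cube $Q$ we have $H\ge\prod_{j\le n}\langle|f_j|\rangle_Q$. Therefore $|f_N|\le H^{p-1}$ implies $\mathcal M(f_1,\dots,f_N)\le H^p$. Taking the supremum in (2.3) over such $f_N\in L_c^\infty$ gives $\int|Tf|H^{p-1}\lesssim A\int H^p$. By Hölder's inequality,
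$$\int|Tf|^p\le\Big(\int|Tf|H^{p-1}\Big)^p\Big(\int H^p\Big)^{1-p}\lesssim A^p\int H^p.\qquad∎$$

## 6. The exponents in the hypotheses

It remains to justify (3.2) and the choice $r=2$ in (2.2). One John–Nirenberg argument does both.

Let $\mathcal F$ consist of a cube $R$ and its first $L$ generations of dyadic descendants. Let $\nu$ be a finite, monotone, subadditive function on the subsets of $\mathcal F$, with $\nu(\emptyset)=0$. For $Q\in\mathcal F$, put
$$\Phi_Q(x)=\nu(\{P\in\mathcal F:x\in P\subseteq Q\}).$$

**Lemma 6.** *Let $r>0$. If $\langle\Phi_Q^r\rangle_Q^{1/r}\le G(x)$ whenever $x\in Q\in\mathcal F$, then $\|\Phi_R\|_{L^2(R)}\lesssim_r\|G\|_{L^2(R)}$.*

*Proof.* The set $\{\Phi_R>\lambda\}$ is the disjoint union of the maximal $Q\in\mathcal F$ with $\nu(\{P:P\supseteq Q\})>\lambda$. On such a cube, $\Phi_R\le\lambda+\Phi_Q$. If $G\le\gamma\lambda$ somewhere on $Q$, then $|\{\Phi_Q>\lambda\}|\le\gamma^r|Q|$ by Chebyshev's inequality. So, inside $R$,
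$$|\{\Phi_R>2\lambda\}|\le\gamma^r|\{\Phi_R>\lambda\}|+|\{G>\gamma\lambda\}|.$$
Take $\gamma^r=\frac18$ and integrate against $\lambda\,d\lambda$. Since $\Phi_R$ is bounded, the first term on the right can be absorbed. ∎

For (2.2), take $\nu(\mathcal A)=\|(|P|^{-1/2}\tau_P^\theta)_{P\in\mathcal A}\|_{\rm Rad}$. This is monotone by the contraction principle, and subadditive. By the Kahane–Khintchine inequality and (2.2), the lemma applies with $G=CA$. This gives (2.2) with $r=2$ and a constant $\lesssim A$.

For (3.2), take $\nu(\mathcal A)=\|\{(\langle f_j\rangle_P)_{j\in J}:P\in\mathcal A\}\|_{abv}$. This is monotone. It is subadditive because we may split the defining sum, and passing to a subsequence does not increase a Rad-norm. It is finite by the bound for a single tuple. Applying (H3) to the functions $f_j1_Q$ gives
$$\langle\Phi_Q^t\rangle_Q^{1/t}\lesssim\prod_{j\in J}\langle|f_j|^{t_j}\rangle_Q^{1/t_j}$$
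for $Q$ in the lattice of (H3). This inequality is invariant under translations and dilations, so it holds for every cube. Apply the lemma with $r=t$ and $G=C\prod_{J}(M|f_j|^{t_j})^{1/t_j}$. For $|R|=1$, Hölder's inequality and the maximal theorem give (3.2) for any $q>\max(2N,t_1,\dots,t_N)$.

This completes the proof of Theorem 1.

## 7. Remark: (H3) cannot simply be omitted

This example is not part of the proof. Let $d=1$, $n=3$ and $X_j=\ell^4$. By Hilbert's inequality, the form
$$\varpi(w,x,y,z)=\frac1\pi\sum_{k\ne l}\frac{w_kx_ky_lz_l}{k-l}$$
has norm at most $1$. Choose smooth functions $\psi,\varphi$ supported in $[-2,2]$, with $\psi=0$ for $|\xi|\le\frac12$, $\psi=1$ for $\frac34\le|\xi|\le\frac54$, and $\varphi=1$ for $|\xi|\le\frac54$. Let $\Delta_k$ and $S_k$ be the Fourier multipliers with symbols $\psi(4^{-k}\xi)$ and $\varphi(4^{-k}\xi)$. Put
$$\Lambda(f)=\sum_{k=1}^L\int\varpi(\Delta_kf_1,\Delta_kf_2,S_kf_3,S_kf_4).$$

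This is $\varpi$ tensored with a scalar Coifman–Meyer form whose bounds are uniform in $L$. So $\mathcal C_K$ and $\mathcal C_W$ consist of bounded multiples of $\varpi$, and (H1) holds with $A\lesssim1$. Since $\Delta_k1=0$, all the coefficients in (H2) vanish.

Let $\zeta\ne0$ be a real Schwartz function with spectrum in $[-1,1]$, and let $(\mathbf e_k)$ be the unit vectors of $\ell^4$. Take $f_1=f_3=\zeta(x)\sum_{k=1}^Le^{i4^kx}\mathbf e_k$ and $f_2=f_4=\overline{f_1}$. Then $\prod_j\|f_j\|_4\approx L$, whereas
$$\Lambda(f)=\frac1\pi\int\zeta^4\sum_{1\le l<k\le L}\frac1{k-l}\approx L\log L.$$
Thus the estimate in Theorem 1(b) fails under (H1) and (H2) alone.
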